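# Multivariate generalized Pareto distributions for linear thresholds: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A univariate generalized Pareto distribution keeps its shape when the threshold is raised. For a weighted sum of $m$ losses the threshold is a hyperplane, which can be tilted as well as raised. A measure has the *tail property* if its affine symmetries realize all small changes of such a threshold. These measures had been classified under the assumption of cylinder symmetry.

We classify them in every dimension, for light and heavy tails, assuming neither a density nor a rotational symmetry. Each of them arises from a homogeneous convex cone and finitely many exponents by one of four constructions. In the plane there are nine families.

As a by-product we determine all natural exponential families whose members are affine images of one another. We also obtain piecing-together models in which the value at risk of weighted sums has a closed form, even for infinite-mean losses.

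## 1. Introduction

By the theorem of Balkema and de Haan [4] and Pickands [15], the continuous limit laws for excesses over high thresholds are the generalized Pareto distributions (GPD)
$$W_\gamma(x)=1-(1+\gamma x)^{-1/\gamma},\qquad x\ge0,\quad 1+\gamma x>0,$$
where $W_0$ is the exponential law. The reason is threshold stability. Up to an affine map, each GPD is the normalized restriction to a half-line of one of the measures
$$x^{-\alpha-1}dx\ \text{ on }(0,\infty),\qquad e^{-x}dx\ \text{ on }\mathbb R,\qquad (-x)^{\alpha-1}dx\ \text{ on }(-\infty,0),$$
with $\alpha>0$. For these measures a change of threshold can be undone by an affine map that multiplies the measure by a constant.

In higher dimensions the answer depends on the form of the threshold. Conditioning on at least one large component leads to the multivariate GPD of Rootzén and Tajvidi [17], whose dependence structure is an arbitrary $D$-norm. Aulbach, Bayer and Falk [1] attach such a GPD to the upper tail of a copula in order to evaluate the risk of a sum of operational losses. They leave open how the GPD should be chosen.

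The event that a weighted sum exceeds a threshold is a half-space. It is therefore natural to ask for the models that are stable under changes of the threshold *and* of the weights. This question belongs to the geometric theory of Balkema and Embrechts [3], who found a one-parameter family of limit laws for conditioning on half-spaces. Balkema [2] studied the underlying stability, the *tail property*, through its symmetry groups. He proved that in dimension $m\ge3$ there are seven classes of cylinder symmetric measures with this property. To our knowledge, no classification in general dimension without that assumption was known.

We give this classification in Theorem 2.1. Light tails correspond to the Riesz and Wishart measures on homogeneous convex cones. Heavy tails arise from these by a change of sign, a projective change of coordinates, or a rotation. The proof has two steps:

1. The half-spaces of finite mass and those of zero mass give rise to two convex cones. Their relative position leaves four cases (Section 3).
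2. In each case we find an invariant homogeneous cone and compute the measure in triangular coordinates (Section 4).

Section 5 applies the result to aggregated losses.

The theory of homogeneous cones is due to Vinberg [20], and we use the matrix realization of Ishi [11]. The Riesz measures and their Bartlett decomposition are due to Gindikin [8], Ishi [10] and Graczyk and Ishi [9]. Our treatment of exponential tails is related to the work of Shima [18] on homogeneous Hessian domains.

## 2. Multivariate GPD for linear thresholds

Half-spaces are closed, and they converge when their unit normals and offsets do. A *symmetry* of a Borel measure $\rho$ on $\mathbb R^m$ is an invertible affine map $g$ such that
$$\rho(gB)=\chi(g)\rho(B)$$
for all Borel sets $B$ and some $\chi(g)\in(0,\infty)$. We call $\chi$ the *multiplier*, and say that $\rho$ is *relatively invariant* under a group of symmetries.

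We say that $\rho$ has the **tail property** at the half-space $J$ if:

- $0<\rho(J)<\infty$;
- the *scenario* $\omega=\rho(\cdot\cap J)/\rho(J)$ is non-degenerate, that is, not concentrated on a hyperplane;
- every half-space near $J$ is the image of $J$ under a symmetry.

The images of $J$ under symmetries then form an open set. Let $\mathcal J$ be its component containing $J$. Mass outside the union $O$ of the half-spaces in $\mathcal J$ plays no role, and we discard it.

We now describe the models. Let $\mathcal V_{qk}$, $1\le k<q\le r$, be linear spaces of $n_q\times n_k$ matrices such that, for $k<k'<q$,
$$\mathcal V_{qk'}\mathcal V_{k'k}\subset\mathcal V_{qk},\qquad \mathcal V_{qk}\mathcal V_{k'k}^{\top}\subset\mathcal V_{qk'},$$
and such that $AA^\top$ is a scalar matrix $|A|^2I$ for each $A\in\mathcal V_{qk}$. Write $(A|B)$ for the associated inner product. We use the following notation.

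- $\mathcal X$ is the space of symmetric block matrices $X$ with diagonal blocks $x_kI$ and blocks $X_{qk}\in\mathcal V_{qk}$ below the diagonal.
- $E_k\in\mathcal X$ has $x_k=1$ and all other entries zero, and $\ell_0(X)=\sum_kx_k$.
- $P\subset\mathcal X$ is the cone of positive definite matrices.
- $H$ is the group of lower triangular block matrices $T$ with diagonal blocks $t_kI$, $t_k>0$, and $T_{qk}\in\mathcal V_{qk}$.

The group $H$ acts simply transitively on $P$ by $X\mapsto TXT^\top$. We have $\ell_0(TT^\top)=|T|^2:=\sum t_k^2+\sum|T_{qk}|^2$. An index $k$ is *initial* if row $k$ has no off-diagonal entries, and *terminal* if column $k$ has none.

For $\sigma\in[0,\infty)^r$ let $\lambda_\sigma$ be the product measure on triangular matrices under which column $k$ has the measure
$$t_k^{2\sigma_k-1}\,dt_k\prod_{q>k}dT_{qk}\qquad(t_k>0)$$
if $\sigma_k>0$, and is zero if $\sigma_k=0$. To *pin* column $k$ means to replace its measure by $t_k=1$ together with $\prod_{q>k}dT_{qk}$. The image $R$ of $\lambda_\sigma$ under $T\mapsto TT^\top$ is a *Riesz measure*.

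Each construction below specifies a point and a linear functional $\ell$. It also involves an initial index $i$ whose column is not zero. The model $\rho$ is the image measure obtained by dividing the point by $x_i$. It lives on the affine space $\{x_i=1\}$, and $J=\{\ell\le0\}$.

**Type I.** Pin an initial column $j$. Take $X=TT^\top$ and $\ell=\ell_0-2x_j$.

**Type II.** Let $j$ be terminal and $\sigma_j=0$. Take $X=TT^\top-E_j$ and $\ell=\ell_0$.

**Type III.** Pin an initial column $h$, and let $j\ne h$ be terminal with $\sigma_j=0$. Give $w\in\mathbb R$ the measure $e^{-w}dw$. Take $X=TT^\top-wE_j$ and $\ell=\ell_0$.

**Type IV.** Let $p\ge2$ and let $y_0\in\mathbb R^p$ be a unit vector. Let $G$ be a connected Lie group of linear maps $g=(g',g'')$ of $\mathcal X\times\mathbb R^p$, containing the positive scalars, with these properties:

- each $g'$ preserves $P$ and multiplies $x_i$ by a constant;
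- $G$ is transitive on the functionals $(\ell',\xi)$ with $\ell'$ in the open dual cone of $P$ and $\xi\neq0$;
- a compact subgroup $K$ preserves $\ell_0$ and acts orthogonally on $\mathbb R^p$, transitively on the unit sphere;
- for some continuous homomorphism $\chi:G\to(0,\infty)$ that is trivial on scalars,
$$R(g'B)=\chi(g)\,|\det g''|^{-1}R(B)\quad\text{whenever }g''y_0=y_0.\tag{2.1}$$

Give $\kappa\in K$ Haar measure. Take the point $\kappa(TT^\top,y_0)$ and $\ell(X,y)=\ell_0(X)-y_0\cdot y$.

**Theorem 2.1.** *A measure $\rho$ on $\mathbb R^m$ has the tail property at $J$ if and only if, up to a constant factor and an invertible affine map, $(\rho,J)$ is a model of type I, II, III or IV with a non-degenerate scenario.*

Under $\omega$ the excess $-\ell$ is a univariate GPD. Its shape is found by rescaling the entries of $T$ in $\rho\{\ell+cx_i\le0\}$:

- $\gamma=1/\sigma_i$ if column $i$ is not pinned;
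- $\gamma=0$ in type III with $i=h$;
- $\gamma=-1/(\sum_{k\ne j}\sigma_k+n/2)$ in type I with $i=j$, where $n$ is the number of coordinates carrying Lebesgue measure.

The scenarios of types I–III are easy to simulate. A *Bartlett matrix* has independent free entries: $t_k^2$ is gamma distributed with shape $\sigma_k$, and the off-diagonal coordinates are $N(0,1/2)$. Let $Q$ be the sum of squares of the free entries, and let $\mathcal E$ be an independent standard exponential variable. In types I and II divide the free entries by $\sqrt{Q+\mathcal E}$. In type III leave them unchanged and put $w=|T|^2+\mathcal E$.

**Corollary 2.2.** *Up to constants and affine maps, the measures with the tail property in the $(u,y)$-plane are the following, where $\alpha,\beta,\sigma>0$.*

| No. | Density | Domain | $J$ | $\gamma$ |
|---|---|---|---|---|
| 1 | $(y-u^2)^{\sigma-1}$ | $y>u^2$ | $y\le1$ | $-1/(\sigma+\frac12)$ |
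| 2 | $du$ (singular) | $y=u^2$ | $y\le1$ | $-2$ |
| 3 | $e^{y-u^2}$ | $\mathbb R^2$ | $y\le0$ | $0$ |
| 4 | $(u^2-y)^{-\alpha-3/2}$ | $y<u^2$ | $y\le-1$ | $1/\alpha$ |
| 5 | $u^{\beta-1}y^{\sigma-1}$ | $u,y>0$ | $u+y\le1$ | $-1/(\beta+\sigma)$ |
| 6 | $u^{-\alpha-\sigma-1}y^{\sigma-1}$ | $u,y>0$ | $u\ge1+y$ | $1/\alpha$ |
| 7 | $y^{\sigma-1}e^{u}$ | $y>0$ | $u+y\le0$ | $0$ |
| 8 | $y^{-\alpha-2}e^{u/y}$ | $y>0$ | $u\le-1$ | $1/\alpha$ |
| 9 | $(u^2+y^2)^{-\alpha/2-1}$ | $(u,y)\ne0$ | $u\ge1$ | $1/\alpha$ |

*Proof.* In types I–III we need $\dim\mathcal X=3$. The case $r=2$, $\dim\mathcal V_{21}=1$ gives Nos. 1–4. The case $r=3$ without off-diagonal entries gives Nos. 5–8; here type II becomes type I when the sign of $x_j$ is changed. Type IV requires $r=1$, $p=2$ and gives No. 9. ∎

Nos. 1, 2, 3 and 9 are the planar limit laws of [3].

In dimension one, the exponential families whose members all have the same affine type are the normal and gamma families. Multivariate invariant families were studied by Casalis [7], Balkema, Klüppelberg and Resnick [5], and Ishi and Kołodziejek [12]. The case $\gamma=0$ of Theorem 2.1 determines all of them.

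**Corollary 2.3.** *Let $\mu$ be a non-degenerate law whose Laplace transform is finite near the origin, and let $\mu_\theta(du)\propto e^{\theta\cdot u}\mu(du)$. The following are equivalent.*

*(i) For all $\theta$ near $0$, $\mu_\theta$ is an invertible affine image of $\mu$.*

*(ii) $\mu$ is an invertible affine image of the law of $TT^\top$ with the entries $x_h,x_j$ deleted, where $T$ is a Bartlett matrix of type III.*

*Proof.* Put $\rho=\mu\otimes e^vdv$. If $g$ maps $\mu$ to $\mu_\theta$, then $(u,v)\mapsto(gu,\,v+\theta\cdot gu+c)$ is a symmetry of $\rho$ that maps $\{v\le0\}$ to $\{v-\theta\cdot u\le c\}$. So (i) gives the tail property with $\gamma=0$, and $\rho$ is of type III with $i=h$.

The scale of the exponential excess of an affine function is its slope along the $v$-axis. In the model it is the slope along $E_j$, so these directions correspond. Projecting the scenario along them gives (ii).

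Conversely, in the model with $i=h$ the projections along $E_j$ of the scenarios near $J$ are the exponential tilts of one another. The symmetries exhibited in Section 4.5 fix $E_j$, so they induce affine maps between these projections. ∎

**Example 2.4.** If $G$ consists of the dilations and rotations of $\mathbb R^p$ together with the maps of $H$, type IV is the product of a Riesz measure with $t_i=1$ and the spherical Pareto measure. Type IV also contains measures that are not such products. On pairs of a positive definite $p\times p$ matrix $Y$ and a vector $y\in\mathbb R^p$ consider the density
$$(\det Y)^{s-(p+2)/2}\,(y^\top Y^{-1}y)^{-(a+p)/2},\qquad s>(p-1)/2,\quad a>2ps.$$
The maps $(Y,y)\mapsto(AYA^\top,cAy)$ with $A$ invertible and $c>0$ are symmetries. Substituting $y=Y^{1/2}y'$ gives
$$\rho\{\xi\cdot y\ge t+\operatorname{tr}(\Xi Y)\}=\text{const}\cdot(\xi^\top\Xi^{-1}\xi)^{a/2}(\det\Xi)^{-s}\,t^{ps-a/2}$$
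for $\xi\ne0$, $t>0$ and positive definite $\Xi$. We have not found this family in the literature.

## 3. The symmetry group

An open convex cone is *proper* if its closure contains no line. A linear group is *triangular* if it is connected and upper triangular in some real basis. We use the following published results.

**(a)** (Billingsley [6]) If $\omega,\omega'$ are non-degenerate laws and $g_n\omega\to\omega'$ weakly for invertible affine maps $g_n$, then $(g_n)$ is relatively compact in the affine group. In particular, the affine maps preserving $\omega$ form a compact group.

**(b)** (Vinberg [19, 20], Ishi [11]) The linear automorphisms of a proper cone preserve a Riemannian metric and have compact stabilizers. Hence an open orbit of a group of automorphisms is the whole cone. Such a group is also transitive on the dual cone. If it is triangular, then in suitable linear coordinates the cone is $P$ and the group is $H$. A triangular group has an invariant ray in every nonzero invariant closed convex cone without lines.

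**(c)** (Chevalley, Mostow; see [13, 14]) Let $\bar G$ be the identity component of the Zariski closure of a connected linear Lie group $G$. The two Lie algebras have the same commutator algebra. The group $\bar G$ is a semidirect product of a reductive group $G_{\rm red}$ and a unipotent normal subgroup $U$. An Iwasawa decomposition $G_{\rm red}=KAN'$ gives $\bar G=SK$. Here $K$ is maximal compact, and $S=AN'U$ is triangular and closed under Jordan decomposition.

**(d)** If a connected Lie group is transitive on a contractible manifold, each compact subgroup has a fixed point. (This follows from the conjugacy of maximal compact subgroups.) On a homogeneous space, two $\sigma$-finite relatively invariant measures with the same multiplier are proportional.

**(e)** (Jörgens, Calabi, Pogorelov; see [16]) A smooth convex function on $\mathbb R^k$ whose Hessian has constant positive determinant is a quadratic polynomial.

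Let $\rho$ have the tail property at $J$. The set $O$ is open, and $\rho$ is locally finite on it.

The symmetries preserving $\mathcal J$ are transitive on $\mathcal J$ and form a closed group. Indeed, let $g_n\to g$ and $J'\in\mathcal J$. Then $g_n^{-1}gJ'\to J'$, so $gJ'\in\mathcal J$, and the same holds for $g^{-1}$. Relative invariance passes to the limit on compactly supported continuous functions on $O$. The identity component of this Lie group is still transitive on $\mathcal J$.

Let $V$ be the space of affine functions on $\mathbb R^m$ and $W$ its dual. A point of $\mathbb R^m$ defines a ray in $W$ by evaluation, so $\rho$ is a measure on rays. Let $G\subset GL(W)$ be the product of the above identity component and the positive scalars. It acts on $V$ by $g\ell=\ell\circ g^{-1}$, and the constant function is an eigenvector. Put
$$M(\ell)=\rho\{\ell\le0\},\qquad \Omega=\{\ell\in V:\{\ell\le0\}\in\mathcal J\}.$$
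Then $\Omega$ is an open $G$-orbit and $M(g\ell)=\chi(g)M(\ell)$. In particular, $M$ is smooth and positive on $\Omega$. The union bound and Fatou's lemma give
$$M(\ell+\ell')\le M(\ell)+M(\ell'),\tag{3.1}$$
$$\rho\{f<0\}\le\liminf M(\ell_n)\quad\text{if }\ell_n/c_n\to f,\ c_n>0.\tag{3.2}$$

We consider two invariant convex cones,
$$C=\operatorname{conv}\Omega,\qquad C_0=\{\ell:\ell\ge0\ \ \rho\text{-a.e.}\}.$$
The cone $C$ is open, and $M$ is finite on it. The cone $C_0$ is closed and contains no line.

**Lemma 3.1.**

*(i) $\chi$ is not trivial, and $\rho\{f\ne0\}=\infty$ for every $f\in V\setminus\{0\}$.*

*(ii) $M$ is unbounded on every line contained in $\Omega$. A linear group that fixes a point of $\Omega$ and preserves $\Omega$ and $M$ is bounded.*

*(iii) $\Omega$ is open and closed in $C\setminus C_0$.*

*Proof.* (i) Some symmetry $g$ maps $J$ onto a strictly smaller half-space. If $\chi(g)=1$, then $g$ preserves $\omega$. By (a) its positive powers then accumulate at the identity, which contradicts $g^nJ\subset gJ$. So $\chi(g)<1$.

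If $\rho\{f\ne0\}<\infty$, then $\rho\{g^nf\ne0\}\to0$. A limit point of $g^nf/|g^nf|$ then vanishes a.e., which contradicts non-degeneracy.

(ii) If $M$ is bounded on $\ell+\mathbb Rf$, then (3.2) for $\pm f$ contradicts (i). Suppose the group fixes $\ell$ and is unbounded. Then there are $f$ with $\ell\pm f\in\Omega$ and group elements $g_n$ with $|g_nf|\to\infty$. Since $M(\ell\pm g_nf)=M(\ell\pm f)$, a limit point of $g_nf/|g_nf|$ contradicts (i) in the same way.

(iii) Let $\ell_n\in\Omega$ converge to $\ell\in C\setminus C_0$. A neighborhood of $\ell$ lies in the convex hull of finitely many points of $\Omega$. So for large $n$ all the half-spaces $J_n=\{\ell_n\le0\}$ lie in one set of finite mass. By weak-star compactness of their indicators, a subsequence of $\rho|_{J_n}$ converges setwise to a finite measure $\nu$. It is nonzero because $\rho\{\ell<0\}>0$.

Write $\rho|_{J_n}=M(\ell_n)\,g_n\omega$, with $g_nJ=J_n$. By tightness and non-degeneracy, the supremum of $\omega$ over all hyperplanes is less than $1$. So $\nu$ is non-degenerate. By (a) a subsequence of $g_n$ converges, and $\ell\in\Omega$ because the group is closed. ∎

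Let $L$ be the largest linear subspace with $C+L=C$. Since $\rho$ is infinite, $C\ne V$, and $C'=C/L$ is a proper cone. By (b), $G$ is transitive on $C'$.

The set $V_{\rm reg}$ of points with an open $G$-orbit is defined by the non-vanishing of certain minors. It is Zariski open and dense, and its components are the open orbits.

**Lemma 3.2.** *One of the following cases occurs.*

1. *$C_0$ has interior points, and $G$ is transitive on its interior.*
2. *$\Omega=C$ and $L=\{0\}$.*
3. *$\Omega=C$ and $L\ne\{0\}$.*
4. *$V=L\oplus L'$ with an invariant subspace $L'$ and $\dim L\ge2$. Identifying $C'$ with $C\cap L'$, we have $C'\subset C_0$ and $\Omega=C'+(L\setminus\{0\})$.*

*Proof.* If $C_0$ has interior points, its interior meets $V_{\rm reg}$, and (b) gives Case 1. If $C_0\cap C=\emptyset$, Lemma 3.1(iii) gives $\Omega=C$.

Otherwise $L'=\operatorname{span}C_0$ is an invariant subspace, different from $V$, that meets $C$. Transitivity on $C'$ gives $L+L'=V$. The open orbit $\Omega$ is disjoint from $L'$. If $L'$ were a hyperplane, then $\Omega$, and hence $C$, would lie on one side of it. So $L'$ has codimension at least two, and $C\setminus L'$ is connected.

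Lemma 3.1(iii) now gives $\Omega=C\setminus L'$, and then $C\cap L'\subset C_0$. Since $C_0$ contains no line, $L\cap L'=\{0\}$. ∎

The group $G$ need not be algebraic. The next lemma lets us work with $\bar G=SK$ from (c).

**Lemma 3.3.**

*(i) $\bar G$ preserves every open $G$-orbit in $V$. The multiplier extends to $\bar G$, with $M(g\ell)=\chi(g)M(\ell)$ on $\Omega$.*

*(ii) There is a compact group $Z$ normalizing $S$ such that $\bar G=GZ$. The average $\bar\rho=\int_Zz\rho\,dz$ is relatively invariant under $\bar G$ and has the same function $M$ on $\Omega$.*

*(iii) If $\bar\rho$ is concentrated on one contractible $S$-orbit of rays, then $\rho=\bar\rho$.*

*Proof.* (i) Write $\mathfrak g$, $\bar{\mathfrak g}$, $\mathfrak k$ for the Lie algebras of $G$, $\bar G$, $K$. By (c), $\bar G$ normalizes $G$. So it preserves $V_{\rm reg}$ and, being connected, each component.

The form $d\log M$ takes the constant value $d\chi(A)$ on the vector field $\ell\mapsto A\ell$, for $A\in\mathfrak g$. By Cramer's rule it is a rational form. Its invariance is an algebraic condition, which therefore passes from $G$ to $\bar G$.

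(ii) The stabilizer in $\bar G$ of a point of $\Omega$ is compact by Lemma 3.1(ii), so it is conjugate to a subgroup of $K$. Both groups are transitive on $\Omega$, and $\mathfrak g\supset[\bar{\mathfrak g},\bar{\mathfrak g}]$. Hence $\bar{\mathfrak g}=\mathfrak g+\mathfrak k$.

Let $Z$ be the identity component of the intersection of $K$ with the center of $G_{\rm red}$. It normalizes $S$, and $\mathfrak k$ is contained in the sum of its Lie algebra and $[\bar{\mathfrak g},\bar{\mathfrak g}]$. Thus $\bar G=GZ$. Each $z\rho$ is relatively invariant under $G$ with multiplier $\chi$, and $\chi=1$ on $Z$. The assertions about $\bar\rho$ follow.

(iii) The orbit is $Z$-invariant, since $Z$ normalizes $S$ and preserves $\bar\rho$. So it carries $\rho$ as well. By (d), applied to $SZ$, it contains a point fixed by $Z$. Since $\bar G=GZ$, the group $G\cap SZ$ is transitive on it. By (d), $\rho$ and $\bar\rho$ are proportional, and so they are equal. ∎

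## 4. Proof of the classification

### 4.1. Triangular coordinates

Let $N\subset H$ be the subgroup with unit diagonal. It is the commutator subgroup of $H$.

Write $X=(x_1,\xi,X')$, where $\xi$ is the first column below the diagonal and $X'$ is the lower block. The matrix $n_b\in N$ whose only off-diagonal entries form the first column $b$ acts by
$$(x_1,\xi,X')\mapsto(x_1,\ \xi+x_1b,\ X'+b\xi^\top+\xi b^\top+x_1bb^\top).\tag{4.1}$$
A *sign functional* is a functional $\sum\delta_kx_k$ with $\delta_k=\pm1$.

**Lemma 4.1.**

*(i) The $N$-fixed vectors are spanned by the $E_k$ with $k$ terminal. The $N$-invariant functionals are spanned by the $x_k$ with $k$ initial.*

*(ii) The $H$-orbits of the sign functionals are open, and their union is dense.*

*Proof.* (i) The spaces $\mathbb RE_k$ and $\mathcal V_{qk}$ are the distinct weight spaces of the diagonal matrices, which normalize $N$. It suffices to test each of them, which is done by (4.1) applied to the block starting at column $k$.

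(ii) The tangent map of the orbit of a sign functional sends a lower triangular $A$ to the functional
$$2\sum_k\delta_ka_kx_k+2\sum_{k<q}\delta_q(A_{qk}|X_{qk}).\tag{4.2}$$
This map is bijective, so the orbit is open.

Density follows by induction on $r$. If a functional restricts to a sign functional on $X'$, a suitable $b$ in (4.1) removes its dependence on $\xi$. The remaining coefficient of $x_1$ is nonzero after a small perturbation, and can be scaled to $\pm1$. ∎

**Lemma 4.2.** *Let $\nu$ be a $\sigma$-finite $N$-invariant measure on $\mathcal X$. Suppose that $\nu\{\ell\le c\}<\infty$ for a sign functional $\ell$ and some $c\in\mathbb R$. Then $\nu$ is the image under $(D,n)\mapsto nDn^\top$ of a measure of the following form. The diagonal matrix $D=\sum d_kE_k$ has some $\sigma$-finite measure. Given $D$, the off-diagonal entries in column $k$ of $n\in N$ have Lebesgue measure if $d_k\ne0$, and vanish if $d_k=0$.*

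*Proof.* We use induction on $r$. We allow an additional coordinate, not moved by $N$, on which $c$ may depend.

Fix $b$ and consider the set
$$B=\Big\{x_1=0,\ \sum_q\delta_q(b_q|\xi_q)<0\Big\}.$$
It is invariant under the flow $s\mapsto n_{sb}$, along which $\ell$ decreases linearly. The images of $B\cap\{\ell\le c\}$ under the flow all have the same finite measure. They increase to $B$ in one time direction and decrease to $\emptyset$ in the other. Hence $\nu(B)=0$. Letting $\pm b$ run through a basis, we get $\xi=0$ a.e. on $\{x_1=0\}$. The induction hypothesis applies on this set.

On $\{x_1\ne0\}$ we have, uniquely, $X=n_b\operatorname{diag}(x_1I,X'')n_b^\top$. The measure is translation invariant in $b$, so it equals $db\otimes\nu'(dx_1,dX'')$. The lower block of $N$ acts on $b$ with determinant one, so it preserves $\nu'$. Moreover,
$$\ell(X)=x_1\Big(\delta_1+\sum_q\delta_q|b_q|^2\Big)+\sum_{k\ge2}\delta_kx''_k.$$
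By Fubini's theorem, the finiteness hypothesis holds for $\nu'$ for some fixed $b$, with $x_1$ included in the additional coordinate. ∎

Split the measure in Lemma 4.2 into *pieces* according to the signs $\varepsilon_k\in\{-1,0,1\}$ of the $d_k$. Call $k$ *active* if $\varepsilon_k\ne0$.

Suppose that the measure is also relatively invariant under the diagonal matrices. Then on each piece the measure of $D$ is a product of powers. Substituting $t_k=|d_k|^{1/2}$ and $T_{qk}=n_{qk}t_k$, we find that the piece is a multiple of the image of
$$\prod_{k\text{ active}}\Big(t_k^{2\sigma_k-1}dt_k\prod_{q>k}dT_{qk}\Big)\quad\text{under}\quad T\mapsto T\Big(\sum\varepsilon_kE_k\Big)T^\top,\tag{4.3}$$
with real exponents $\sigma_k$. Put $\sigma_k=0$ for inactive $k$. The diagonal matrix $(a_k)$ then has the multiplier $\prod a_k^{s_k}$, where
$$s_k=2\sigma_k+\sum_{k'<k\text{ active}}\dim\mathcal V_{kk'}.\tag{4.4}$$
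If $\sigma_k>0$ for active $k$, this formula recovers the active set and $\sigma$ recursively from the multiplier.

### 4.2. Cases 1 and 2

Take the dual of the interior of $C_0$ in Case 1, and the dual of $C$ in Case 2. By Lemma 3.3(i) this proper cone is invariant under $\bar G$. By averaging, $K$ fixes a point of it, so $S$ is transitive on it. By (b) we may assume that $W=\mathcal X$, that the cone is $P$, and that $S=H$.

By Lemma 4.1, the constant function is a multiple of $x_i$ for an initial index $i$, and $\Omega$ contains a sign functional. We regard $\bar\rho$ as a measure on the hyperplane $\{x_i=1\}$ or $\{x_i=-1\}$. It is $N$-invariant, since $\chi$ is trivial on commutators. Hence its pieces have the form (4.3), with $t_i$ fixed at $1$.

Define $\sigma_i$ so that (4.3), with $t_i$ free, is invariant under $T\mapsto cT$. This means $\sum s_k=0$. The same measure on rays is then obtained by fixing any other active $t_k$ at $1$.

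A nonzero piece gives positive mass to $\{\ell<0\}$ for some $\ell\in\Omega$. By Lemma 4.1(ii) we may take $\ell=\sum\delta_kx_k$. In Case 2 the set $\Omega$ is the single orbit of $\ell_0$, so we take $\ell=\ell_0$. The mass is finite, and the half-space is
$$\sum_{k\text{ active}}\varepsilon_k\Big(\delta_kt_k^2+\sum_{q>k}\delta_q|T_{qk}|^2\Big)\le0.\tag{4.5}$$
No off-diagonal coordinate can have a negative coefficient in (4.5), because it carries Lebesgue measure. So some $t_j^2$ has a negative coefficient.

Fix $t_j=1$. Then (4.5) holds whenever the other coordinates are small, and finiteness forces $\sigma_k>0$ for all active $k\ne j$. A second negative coefficient would now give infinite mass as the corresponding $t_k\to\infty$. Thus $t_j^2$ is the only term with a negative coefficient.

It follows that $s_k\ge0$ for $k\ne j$. Since $\sum s_k=0$ and $\chi$ is not trivial, $s_j<0$. So $\chi$ determines $j$ and, by (4.4), the active set and $\sigma$.

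In Case 1 the measure $\bar\rho$ lives on the closure of $P$, so all active signs are $+1$. In Case 2 all active signs are $+1$ except $\varepsilon_j=-1$. In either case there is just one piece. It is carried by one $H$-orbit, which is diffeomorphic to a Euclidean space. Lemma 3.3(iii) gives $\rho=\bar\rho$.

In Case 1 we have $\delta_j=-1$, so row $j$ of $T$ has no active off-diagonal entry. Hence $X_{jk}=0$ a.e. for $k<j$, and $j$ is initial by non-degeneracy. For $k\ne j$ the entry $x_k$ does not vanish a.e., so row $k$ contains an active entry and $\delta_k=1$. This is type I.

In Case 2, column $j$ has no off-diagonal entries, since their coefficients in (4.5) would be negative. So $j$ is terminal. If $i\ne j$, this is type II. If $i=j$, changing the sign of $x_j$ gives type I.

### 4.3. Case 3

Here $K$ fixes a point of the convex set $\Omega$, so $S$ is transitive on $\Omega$. A bounded subgroup of a triangular group is trivial. Hence the action is simply transitive, by Lemma 3.1(ii). For the same reason, the stabilizer in $S$ of any point of $C'$ is the kernel $S_1$ of the action on $V/L$. So $S_1$ is simply transitive on each fiber $\ell+L$.

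The group $S_1$ is unipotent. Indeed, the diagonalizable Jordan part of an element of $S_1$ lies in $S_1$ and has a fixed point in each fiber, so it is the identity.

We must construct the homogeneous cone. Until the last step, null sets refer to $\bar\rho$.

*Step 1: an exponential direction.* By Lemma 3.1(ii), $\chi$ is not trivial on $S_1$. So $M(\ell+f_n)\to0$ for some $f_n\in L$, and necessarily $|f_n|\to\infty$. By (3.2), $L$ contains a nonzero function that is nonnegative a.e. By (b) we can choose such a function $\varphi$ that is an eigenvector of $S$.

The restriction of $\bar\rho$ to $\{\varphi=0\}$ is relatively invariant, so its half-space masses on $\Omega$ are a multiple of $M$. They are also constant on the lines $\ell+\mathbb R\varphi$. By Lemma 3.1(ii) the multiple is zero. Thus $\varphi>0$ a.e.

We now represent rays in the affine space $\{\varphi=1\}$. The subgroup $S^\varphi$ fixing $\varphi$ acts affinely on it and contains $S_1$.

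For $\ell\in\Omega$, the elements $g_s\in S_1$ with $g_s\ell=\ell+s\varphi$ form a one-parameter group. Hence
$$M(\ell+s\varphi)=M(\ell)\,e^{-s/a(\ell)},$$
where $a>0$ is positively homogeneous. Apply (3.1) to $\ell+sa(\ell)\varphi$ and $\ell'+sa(\ell')\varphi$, and let $s\to\pm\infty$. This gives $a(\ell+\ell')=a(\ell)+a(\ell')$. So $a(\ell)=\ell(\mathbf e)$ for a vector $\mathbf e\in W$. This vector is fixed by $S^\varphi$, and it annihilates $L$ because $a>0$ on $C$.

The maps $\tau_s\ell=\ell+s\ell(\mathbf e)\varphi$ preserve $\Omega$, multiply $M$ by $e^{-s}$ and commute with $S_1$. If $a(\ell)=1$, then $g_s^{-1}\tau_s$ is unipotent, fixes $\ell$ and preserves $M$. By Lemma 3.1(ii) it is the identity. So the $\tau_s$, which are the translations along $\mathbf e$, belong to $S_1$. Therefore
$$\bar\rho=\mu\otimes e^vdv,$$
where $v$ is a coordinate along $\mathbf e$.

*Step 2: Gaussian coordinates.* Let $\varphi,u_1,\dots,u_k$ be a basis of $L$, and fix $\ell\in\Omega$ with $a(\ell)=1$. The function
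$$\Lambda(b)=\log M(\ell+b\cdot u),\qquad b\in\mathbb R^k,$$
is a log-Laplace transform. Its Hessian is positive definite by non-degeneracy.

The group $S_1$ acts transitively on $b$ by unipotent affine maps, and these change $\Lambda$ by affine functions. So the Hessian determinant is constant, and $\Lambda$ is quadratic by (e). The linear parts of these maps are unipotent and preserve the Hessian, so they are trivial.

Thus $N_1=S_1\cap\ker\chi$ acts on $b$ by translations, simply transitively. If $g\in N_1$ translates $b$ by $b_g$ and satisfies $gu=u+\beta_g\varphi$, then
$$\Lambda(b+b_g)-\Lambda(b)=\text{const}+b\cdot\beta_g.$$
Hence $\beta_g=(\nabla^2\Lambda)b_g$, and $N_1$ is also simply transitive on the values of $u$.

Let $W_1\subset W$ be the annihilator of $L$, and let $P'\subset W_1$ be the dual cone of $C'$. Use coordinates $(u,y)\in\mathbb R^k\times W_1$ on $\{\varphi=1\}$. The abelian group $N_1$ acts trivially on $W_1$. By the group law, after adding a linear function of $u$ to $y$, it consists of the maps
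$$(u,y)\mapsto(u+\beta,\ y+2F(\beta,u)+F(\beta,\beta)),$$
with $F$ symmetric and bilinear.

In the coordinates $(u,\,y-F(u,u))$, the measure $\bar\rho$ has the factor $du$. For $\ell\in C'$ with $\ell(\mathbf e)=1$, the mass $M(\ell)$ therefore contains the factor $\int e^{-\ell(F(u,u))}du$. This must be finite. So $F(u,u)$ is a nonzero element of the closure of $P'$ whenever $u\ne0$.

*Step 3: the cone.* Let $S'\subset S^\varphi$ be the stabilizer of $\{u=0\}$, so that $S^\varphi=N_1S'$. Its elements normalize $N_1$. They therefore have the form
$$(u,y)\mapsto(Au,\ By+c),\qquad F(Au,Au)=BF(u,u).$$
The elements with $B=I$ are the $\tau_s$.

The maps $B$, together with the scalars, form a triangular group that is transitive on $P'$. Realize it as in (b). By Lemma 4.1(i) we may take $\mathbf e=E_j$ with $j$ terminal. The maps $B$ then form the subgroup $\{t_j=1\}$, and this subgroup acts affinely on $W_1/\mathbb R\mathbf e$.

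Let $d$ be its diagonal element with $t_k=2$ for all $k\ne j$. The linear part of $d$ on $W_1/\mathbb R\mathbf e$ has eigenvalues in $\{2,4\}$. So $d$ has a fixed point, which we take as the origin. On the Lie algebra, $\operatorname{Ad}(d)$ has eigenvalues in $\{1,1/2\}$. The map that assigns to an element of the Lie algebra the velocity of the origin intertwines these two actions of $d$. Hence it vanishes.

Thus $c\in\mathbb R\mathbf e$ for every element of $S'$. We get $S'=S''\times\{\tau_s\}$, where $S''$ is the subgroup with $c=0$.

Let $\tilde S$ be generated by $N_1$, $S''$, the dilations $(u,y)\mapsto(tu,t^2y)$ and the positive scalars of $W$. This group is triangular. It is transitive on the proper cone over the Siegel domain
$$\{(u,y):y-F(u,u)\in P'\}.$$
By (b) we may now assume that $W=\mathcal X$, that this cone is $P$, and that $\tilde S=H$.

By Lemma 4.1(i), after rescaling and relabelling, $\varphi=x_h$ and $\mathbf e=E_j$, with $h$ initial and $j\ne h$ terminal. The group $S$ is the product of $\{T\in H:t_h=t_j\}$ and $\{\tau_s\}$. The subgroup $N=N_1[S'',S'']$ lies in $\ker\chi$. Finally $\ell_0\in\Omega$, because $\ell_0$ is positive on the nonzero points of the closure of $P'$.

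*Step 4: the measure.* Apply Lemma 4.2 on $\{x_h=1\}$. The measure of $D$ is relatively invariant under scalings of $d_k$ for $k\ne h,j$. Translation of $d_j$ by $s$ multiplies it by $e^s$. So for each choice of the signs $\varepsilon_k$, $k\neq h,j$, the piece has the form (4.3) with column $h$ pinned, except that $d_j=-w$ has the measure $e^{-w}dw$.

The mass of $\{\ell_0\le0\}$ is the integral of $\exp(-\sum_{k\ne j}\varepsilon_k|T_{\cdot k}|^2)$. It is finite only if $\varepsilon_k=1$ and $\sigma_k>0$ for all active $k\ne h,j$. By (4.4) there is just one piece. It is carried by one $S$-orbit, diffeomorphic to a Euclidean space, and so $\rho=\bar\rho$.

The original constant function is an eigenvector of $S$ and is positive a.e. By Lemma 4.1(i) and invariance under $\tau_s$, it is a positive multiple of $x_i$ for an initial $i\ne j$. This is type III.

### 4.4. Case 4

Write $W=W'\times\mathbb R^p$, where $W'$ is dual to $L'$ and $\mathbb R^p$ is dual to $L$. Let $P\subset W'$ be the dual cone of $C'$. Since $C'\subset C_0$ and $\rho$ lives on $O$, the measure lives on the rays through $\bar P\times(\mathbb R^p\setminus\{0\})$.

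Fix $\ell'\in C'$. Its stabilizer $G_1$ in $G$ is transitive on $L\setminus\{0\}$. Given $\xi\ne0$ and $c>0$, some $g\in G_1$ has $g\xi=c\xi$. So $M(\ell'+c\xi)/M(\ell'+\xi)$ is multiplicative in $c$. It equals $c^s$, and $s$ does not depend on $\xi$, by transitivity.

We have $s\ge0$ because $\ell'\ge0$ a.e. If $s=0$, then (3.2) for $\pm\xi$ would contradict Lemma 3.1(i). Hence $\{\xi:M(\ell'+\xi)=1\}$ is compact and meets each ray once.

The group $K_1=G_1\cap\ker\chi$ is transitive on this set. It is bounded on $L$ and, by (b), on $L'$, so it is compact. In a $K_1$-invariant Euclidean structure the set is a sphere, and $G_1$ acts on $L$ by similarities. Hence $G_1$ is transitive on $\mathbb R^p\setminus\{0\}$. It follows that the stabilizer $G_2\subset G$ of a unit vector $y_0$ is transitive on $C'$.

Represent rays by the points with $|y|=1$. Since $\rho$ is $K_1$-invariant, it is the image of $R(dX)\,d\kappa$ under $(X,\kappa)\mapsto\kappa(X,y_0)$. Here $R$ is a measure on $\bar P$, invariant under $K_1\cap G_2$. For $\xi\ne0$,
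$$M(\ell'+\xi)=\int_{K_1}R\{\ell'\le-\xi(\kappa y_0)\}\,d\kappa<\infty.\tag{4.6}$$
So $R\{\ell'\le c\}<\infty$ for all $c$.

Extend $\rho$ to a measure $\hat\rho$ on $W$ by putting $dc/c$ on each ray. It has the multiplier $\chi$. Its conditional measure at $y=c\kappa y_0$, relative to $dy$, is a constant times $c^{-p}(c\kappa)R$. This depends vaguely continuously on $y$. The identity $\hat\rho\circ g=\chi(g)\hat\rho$ therefore gives (2.1) for all $g\in G_2$.

Some element of $G_2$ maps $\ell'$ to $2\ell'$, so $R\{\ell'\le c\}$ is a power of $c$. Thus the Laplace transform of $R$ is finite on $C'$, and it is relatively invariant under $G_2$.

The argument of Lemma 3.3(i) extends this relative invariance to the identity component of the Zariski closure of $G_2$. As in Section 4.2, that group contains a triangular group that is transitive on $P$. By (b) we may take it to be $H$, with $\ell'=\ell_0$. By the uniqueness of Laplace transforms, $R$ is relatively invariant under $H$.

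Now Lemma 4.2 and (4.3) apply. The active signs are $+1$, since $R$ lives on $\bar P$. The active exponents are positive, since $R\{\ell_0\le1\}<\infty$. By (4.4) there is one piece, so $R$ is a multiple of a Riesz measure.

The constant function is fixed by $K_1$, so it lies in $L'$. It is an eigenvector of $G$, hence of $H$, and it is positive a.e. So it is a positive multiple of $x_i$, with $i$ initial and $\sigma_i>0$. This is type IV, with $K=K_1$.

In all four cases the half-space of the model belongs to $\mathcal J$. A symmetry maps it to the given $J$, and this completes the proof of necessity.

### 4.5. The converse

Left multiplication by an element of $H$ acts linearly on each column of $T$ and multiplies its measure by a constant. It also multiplies $x_i$ by a constant, and it multiplies $E_j$ by a constant if $j$ is terminal.

In types I and II, $H$ therefore acts by symmetries, and the orbit of $\ell$ is open by (4.2). The half-space $J$ corresponds to the unit ball in the free entries of $T$, so its mass is positive and finite.

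In type III, the elements of $H$ with $t_h=t_j$ and the maps $X\mapsto X+sx_hE_j$ are symmetries. By (4.2) the orbit of $\ell_0$ under these maps is open. The mass of $J$ is $\int e^{-|T|^2}$, which is positive and finite.

In type IV, condition (2.1) says that
$$R_{g''y_0}(g'B)=\chi(g)\,|\det g''|^{-1}R(B)$$
consistently defines measures $R_y$ for $y\ne0$. Then $\int R_y\,dy$ has the multiplier $\chi$. Since $\chi$ is trivial on $K$ and on the scalars, this measure is a multiple of the extension $\hat\rho$ of the model. The orbit of $\ell$ is open by assumption, and (4.6) shows that $J$ has positive finite mass.

This proves Theorem 2.1. ∎

## 5. An application to aggregated losses

Each model can be attached to a given distribution, in analogy with the piecing-together approach of [1]. Choose $\ell_1,\dots,\ell_n\in\Omega$ and put $U=\bigcup_k\{\ell_k\le0\}$. For a law $\pi_0$ with $\pi_0(U)>0$ define
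$$\pi(B)=\pi_0(B\setminus U)+\pi_0(U)\,\frac{\rho(B\cap U)}{\rho(U)}.$$
Let $\ell\in\Omega$ be a nonnegative combination of $\ell_1,\dots,\ell_n$ and the constant $1$. Then $\{\ell\le0\}\subset U$. So the conditional law of $\pi$ on this half-space is exactly an affine image of $\omega$, and
$$\pi\{\ell\le0\}=\pi_0(U)\,M(\ell)/\rho(U).$$

For two business lines, take No. 8 of Corollary 2.2 with losses $L_1=-u$ and $L_2=y-u$. Let $U=\{L_1\ge t_1\}\cup\{L_2\ge t_2\}$ with $t_1,t_2>0$. The measure is homogeneous of degree $-\alpha$, so this tail is also a multivariate GPD in the sense of [17].

For nonnegative weights with $w_1+w_2=1$ and for $t\ge w_1t_1+w_2t_2$, direct integration gives
$$\pi\{w_1L_1+w_2L_2\ge t\}=\text{const}\cdot e^{w_2}\,t^{-\alpha}.$$
At all sufficiently high levels the value at risk therefore satisfies
$$\operatorname{VAR}(w_1L_1+w_2L_2)=\operatorname{VAR}(L_1)^{w_1}\operatorname{VAR}(L_2)^{w_2}.$$
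A geometric mean never exceeds the arithmetic mean, so value at risk is subadditive in this model for every $\alpha>0$. This includes $\alpha\le1$, where the mean is infinite. Tail indices of about that size were estimated for operational losses in [1].

## 6. Conclusions

Stability under changes of both threshold and weights reduces the choice of a multivariate GPD from an arbitrary $D$-norm to a structure built on a homogeneous cone, with finitely many exponents. Types I–III are explicit, and they include all measures with $\gamma\le0$. Type IV involves in addition a group acting on the cone and on $\mathbb R^p$. We have characterized the admissible groups by the conditions in Section 2, but we have not listed them.

The tail property has been understood throughout in terms of symmetries of the measure. Asking only that nearby scenarios have the same shape is weaker. In polar coordinates, the density $r^{-\alpha-2}e^{c\theta}$ on a slit plane is an example, and such measures are not covered here. Domains of attraction and statistical inference for the new families are also not treated.
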